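\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The triviality of relative phantom maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip.525cm

\begin{abstract}
We prove that all relative phantom maps to a map $B\to Y$ with finite type fiber are trivial exactly when some self-map of $B$ over $Y$ annihilates the rational homotopy of the fiber. A criterion of the same form for finite type sources solves a problem of Kishimoto and Matsushita for all maps between simply-connected finite complexes. For general maps, we show that their problem contains the finiteness problem for integral points on affine varieties. We also prove the de Bruijn-Erd\H{o}s theorem for the index of a free action of a finite group, with a sharp error of one.
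\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\colon B\to Y$ be a map between connected CW-complexes. Following Iriye, Kishimoto and Matsushita \cite{IKM}, we call a map $f$ from a CW-complex $X$ to $Y$ a \emph{relative phantom map} to $\varphi$ if it lifts through $\varphi$, up to homotopy, on every finite subcomplex of $X$. It is \emph{trivial} if it lifts on the whole of $X$. For $B=*$ these are the classical phantom maps. The definition was modeled on the de Bruijn-Erd\H{o}s theorem, by which a graph is $n$-colorable as soon as its finite subgraphs are. So the basic question is which maps $\varphi$ obey such a theorem, that is, receive only trivial relative phantom maps.

A connected CW-complex with finite skeleta is called a \emph{finite type source}. For such sources and $B=*$, the question has the following answer.

\begin{theorem}[McGibbon-Roitberg \cite{MR}]
\label{MR}
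Let $Y$ have finitely generated homotopy groups. All phantom maps from finite type sources to $Y$ are trivial if and only if there is a rational homotopy equivalence $\prod_\alpha K(\Z,n_\alpha)\to\Omega_0Y$.
\end{theorem}

Kishimoto and Matsushita asked for a relative version.

\begin{problem}[{\cite[Problem 5.2]{KM}}]
\label{problem}
Can the triviality of all relative phantom maps from finite type sources to $\varphi$ be characterized by a condition on rational homotopy?
\end{problem}

The papers \cite{IKM,KM} give rational conditions which are sufficient for triviality. For instance, by \cite[Proposition 1.4]{KM} it is enough that $\pi_*(Y,B)$ be finite with trivial $\pi_1(B)$-action. This is far from necessary, since a map with a section receives only trivial relative phantom maps, whatever its fiber is. Our criterion combines these two reasons for triviality.

We replace $\varphi$ by a fibration and write $F$ for its fiber, so $\pi_n(F)\cong\pi_{n+1}(Y,B)$. We say that $\varphi$ has \emph{finite type fiber} if $F$ is connected, $\pi_1(F)$ is nilpotent, and every $\pi_n(F)$ is finitely generated. Any map between simply-connected spaces of finite type is of this kind. A \emph{self-map of $B$ over $Y$} is a map $e\colon B\to B$ with $\varphi\circ e=\varphi$. We say that $e$ \emph{annihilates} $\pi_n(F)\otimes\Q$ if the induced endomorphism of $\pi_n(F)$ has finite image. First we answer the basic question when no restriction is put on the source.

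\begin{theorem}
\label{main 1}
For a map $\varphi\colon B\to Y$ with finite type fiber, the following are equivalent:
\begin{enumerate}
\item every relative phantom map from any CW-complex to $\varphi$ is trivial;
\item some self-map of $B$ over $Y$ annihilates $\pi_n(F)\otimes\Q$ for all $n\ge1$;
\item there is a map $\psi\colon C\to Y$, whose homotopy fiber is connected and has finite homotopy groups, such that $\varphi$ and $\psi$ lift through each other, up to homotopy.
\end{enumerate}
\end{theorem}

Condition (3) is a homotopical counterpart of the passage to a compact core in universal algebra (cf.\ \cite{T}). Problem \ref{problem} is harder, because there are fewer sources with which to detect non-triviality. We solve it for all maps between simply-connected finite complexes.

\begin{theorem}
\label{main 2}
Let $\varphi\colon B\to Y$ be a map between simply-connected finite complexes. All relative phantom maps from finite type sources to $\varphi$ are trivial if and only if some self-map of $B$ over $Y$ annihilates $\pi_n(F)\otimes\Q$ for all $n\ge2$.
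\end{theorem}

Like Theorem \ref{MR}, this asks for an integral map with a prescribed effect on rational homotopy. The necessity comes from a result which does not need finite complexes. By a \emph{Postnikov space} we mean a simply-connected space of finite type with only finitely many non-zero homotopy groups. For $n\ge2$, let $\PP_n(F)\subset\pi_n(F)\otimes\Q$ be the subspace spanned by the images of $\pi_n(P)$ under all pointed maps $P\to F$ from Postnikov spaces.

\begin{theorem}
\label{main 3}
Let $\varphi\colon B\to Y$ have finite type fiber, where $B$ is homotopy equivalent to a finite type source.
\begin{enumerate}
\item If all relative phantom maps from finite type sources to $\varphi$ are trivial, then some self-map of $B$ over $Y$ sends $\pi_n(F)\otimes\Q$ into $\PP_n(F)$ for all $n\ge2$.
\item Suppose that $\pi_1(F)$ is finite and $\PP_*(F)=0$, for example that $F$ is homotopy equivalent to a simply-connected finite complex. Then all relative phantom maps from finite type sources to $\varphi$ are trivial if and only if the conditions of Theorem \ref{main 1} hold.
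\end{enumerate}
\end{theorem}

We do not obtain a criterion for finite type sources when $\PP_*(F)\ne0$, and the next theorem shows what one would entail. Call an affine variety $V\subset\mathbb{A}^r$ over $\Q$ \emph{arithmetically finite} if $V(k)\cap(N^{-1}\OO_k)^r$ is finite for every number field $k$ and every $N\ge1$, where $\OO_k$ is the ring of integers.

\begin{theorem}
\label{main 4}
For every affine variety $V$ over $\Q$ there is an explicit map $\varphi_V$ between simply-connected spaces of finite type with the following property. All relative phantom maps from finite type sources to $\varphi_V$ are trivial if and only if $V$ is arithmetically finite.
\end{theorem}

Thus a criterion for all maps in Problem \ref{problem} would be a criterion for the finiteness of integral points. For curves this is the subject of Siegel's theorem, and in higher dimensions it is the subject of the Lang-Vojta conjecture \cite{V}.

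Finally we turn to the question for which relative phantom maps were introduced. For a finite group $G$, let $E_nG$ be the join of $n+1$ copies of $G$. The \emph{index} $\ind(X)$ of a free $G$-CW-complex $X$ is the least $n$ for which there is a $G$-map $X\to E_nG$. Let $\ind_{\mathrm{fin}}(X)$ be the supremum of the indices of the finite $G$-subcomplexes of $X$. The topological de Bruijn-Erd\H{o}s problem of \cite{IKM} asks whether these two numbers agree for $G=\Z/2$, and \cite{IKM} gives examples with $\ind_{\mathrm{fin}}(X)\le n<\ind(X)$ for each $n\ge3$. We determine how large the failure can be.

\begin{theorem}
\label{main 5}
For every finite group $G$ and every free $G$-CW-complex $X$,
$$\ind(X)\le\ind_{\mathrm{fin}}(X)+1.$$
If $G\ne1$ and $n\ge2$, there is such an $X$ with finite skeleta for which $\ind_{\mathrm{fin}}(X)=n$ and $\ind(X)=n+1$.
\end{theorem}

In particular, the index of the box complex of an infinite graph is determined to within one by its finite subgraphs. For the cross-index, a combinatorial variant of the index, exact compactness follows from Tychonoff's theorem \cite{BDK}.

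Section 2 applies the criteria to concrete maps. Section 3 studies fibers with finite homotopy groups, which give the sufficiency, and Section 4 constructs the test complexes which give the necessity. The main theorems are proved in Section 5, and Section 6 lists two remaining problems.

\section{Examples}

The self-map in our criteria cannot be replaced by a self-map of the rationalization.

\begin{example}
The map $S^3\to*$ and the inclusion $S^3\to S^3\cup_2e^4$ have the same rationalization. The first receives only trivial relative phantom maps. A self-map of $S^3$ over $S^3\cup_2e^4$ has odd degree, so by Theorem \ref{main 2} the second receives a non-trivial one from a finite type source.
\end{example}

For many maps the criterion is a condition on rational homotopy groups alone.

\begin{proposition}
Let $\varphi\colon B\to Y$ be a map between simply-connected finite complexes which is injective in rational homology. All relative phantom maps from finite type sources to $\varphi$ are trivial if and only if $\pi_n(Y,B)\otimes\Q=0$ for $n\ge3$.
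\end{proposition}

\begin{proof}
A self-map of $B$ over $Y$ is the identity on $H_*(B;\Q)$, so it is a rational homotopy equivalence. By the five lemma it is bijective on $\pi_n(F)\otimes\Q$ for $n\ge2$. Now apply Theorem \ref{main 2}.
\end{proof}

\begin{proposition}
Let $H$ be a proper closed subgroup of a compact connected Lie group $G$ such that $G/H$ is simply-connected. There is a principal $G$-bundle over a finite type source whose structure group reduces to $H$ over every skeleton, but not globally.
\end{proposition}

\begin{proof}
The group $H$ is connected, and the polynomial ring $H^*(BH;\Q)$ is a finite module over $H^*(BG;\Q)$. So for a self-map $e$ of $BH$ over $BG$, it is a finite module over the image of $e^*$. Comparing Krull dimensions, we see that $e^*$ is injective, and hence bijective. Then $e$ is bijective on $\pi_*(G/H)\otimes\Q$, which is non-zero because $G/H$ is a closed simply-connected manifold of positive dimension. Now apply Theorem \ref{main 3}.
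\end{proof}

\begin{example}
Let $s_n$ be the $n$-th Postnikov section of a simply-connected finite complex $B$, where $n\ge2$. It is asked in \cite{IKM} when $s_n$ receives a non-trivial relative phantom map. Here $\pi_*(F)$ injects into $\pi_*(B)$, so $\PP_*(F)=0$ by Lemma \ref{Zabrodsky} below. By Theorem \ref{main 3}, there is none from a finite type source exactly when some $e\colon B\to B$ with $s_n\circ e\simeq s_n$ annihilates $\pi_k(B)\otimes\Q$ for all $k>n$.
\end{example}

\begin{example}
Let $V_d$ be the curve $x^d+y^d=1$. It is arithmetically finite for $d\ge3$ by Siegel's theorem \cite[Chapter 7]{Se}. The line $V_1$ is not. Neither is $V_2$, as one sees by letting $x+\sqrt{-1}y$ run over the units of $\Q(\sqrt{-1},\sqrt2)$. So $\varphi_{V_d}$ receives a non-trivial relative phantom map from a finite type source if and only if $d\le2$.
\end{example}

\section{Fibers with finite homotopy groups}

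We freely replace spaces by CW-approximations and maps by fibrations. A lift up to homotopy through a fibration can be deformed to a strict lift. When the fiber is connected, it can be further deformed over the base to a pointed lift.

We begin with a fiberwise form of Sullivan's compactness argument \cite{Su}; compare also \cite[Proposition 1.4]{KM}. We include a proof, since we need arbitrary sources and arbitrary actions of the fundamental group.

\begin{lemma}
\label{compact}
Let $\psi\colon C\to Y$ be a fibration whose fiber has finitely many components, each with finite homotopy groups. Then every relative phantom map $f\colon X\to Y$ to $\psi$ is trivial.
\end{lemma}

\begin{proof}
Call a lift $s$ of $f$ on a subcomplex $A$ \emph{good} if it extends to a lift on $A\cup K$ for every finite subcomplex $K$. The empty lift is good. The union of a chain of good lifts $(A_i,s_i)$ is good, since for a finite $K$ we have $K\cap\bigcup_iA_i=K\cap A_i$ for some $i$. By Zorn's lemma there is a maximal good lift $(A,s)$.

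Suppose $A\ne X$, and let $\sigma$ be a cell of least dimension outside $A$. By the assumption on the fiber, $s$ has only finitely many extensions $s_1,\ldots,s_m$ to $A\cup\sigma$, up to vertical homotopy relative to $A$. None of them is good, so for each $i$ there is a finite $K_i$ such that $s_i$ does not extend to $A\cup\sigma\cup K_i$. Take a finite subcomplex $K$ containing $\sigma$ and all $K_i$, and extend $s$ to $A\cup K$. On $A\cup\sigma$ this extension is vertically homotopic to some $s_i$. By the covering homotopy extension property, $s_i$ extends to $A\cup K$, a contradiction.
\end{proof}

\begin{proposition}
\label{retract}
In Theorem \ref{main 1}, condition (2) implies condition (3).
\end{proposition}

\begin{proof}
Let $e$ be a pointed self-map as in (2). Let $C$ be the homotopy limit over $Y$ of $\cdots\xrightarrow{e}B\xrightarrow{e}B$, and let $D$ be the mapping telescope of $B\xrightarrow{e}B\xrightarrow{e}\cdots$. There are maps $C\to B\to D$ over $Y$. The homotopy fibers of $C\to Y$ and $D\to Y$ are the homotopy limit and the telescope of the corresponding sequences for $e|_F$.

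For each $n\ge1$, the groups $e_*^k\pi_n(F)$ with $k\ge1$ are finite and decrease with $k$. So they stabilize at a finite group $\Gamma_n$, on which $e_*$ is bijective. Hence the tower $(\pi_n(F),e_*)$ is Mittag-Leffler, and both $\varprojlim\pi_n(F)$ and $\varinjlim\pi_n(F)$ are identified with $\Gamma_n$. By the Milnor exact sequence \cite[Chapter IX]{BK}, the fiber of $C\to Y$ is connected with homotopy groups $\Gamma_n$, and $C\to D$ is a weak equivalence on fibers. Then $C\to D$ is a weak equivalence. So $B\to D$ lifts to $C$, up to homotopy, and therefore so does $\varphi$.
\end{proof}

The next lemma will be used for the index.

\begin{lemma}
\label{killing}
Let $T$ be a connected space with finitely generated homotopy groups such that $\pi_i(T)$ is finite for $i\le n$, where $n\ge1$. Then there is an $n$-connected map $C\to T$ such that all homotopy groups of $C$ are finite.
\end{lemma}

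\begin{proof}
Put $T_{n+1}=T$. Suppose that $T_k$ is connected and has finitely generated homotopy groups which are finite below degree $k$, where $k\ge n+1$. Let $\Gamma=\pi_1(T_k)$, and let $L$ be the $\Gamma$-module $\pi_k(T_k)/\text{torsion}$. Since $\Gamma$ is finite, the transfer and the rational Hurewicz theorem for the universal cover give
$$H^k(T_k;L)\otimes\Q\cong\Hom_\Gamma(\pi_k(T_k)\otimes\Q,L\otimes\Q).$$
So some $u\in H^k(T_k;L)$ evaluates on $\pi_k(T_k)$ as a non-zero multiple of the projection onto $L$. Let $T_{k+1}\to T_k$ be the fibration with fiber $K(L,k-1)$ and twisted $k$-invariant $u$. It is $(k-1)$-connected, and its connecting map $\pi_k(T_k)\to L$ has finite kernel and cokernel. Thus $\pi_i(T_{k+1})$ is finite for $i\le k$, and it agrees with $\pi_i(T_k)$ for $i\ne k-1,k$. We take $C$ to be the homotopy limit of the $T_k$.
\end{proof}

\section{Test complexes}

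A \emph{test complex of degree $n$} is a CW-complex $W$ with a subcomplex $S^n$ such that every finite subcomplex containing $S^n$ retracts onto $S^n$.

Let $\varphi$ have finite type fiber, and suppose that a test complex $W_n$ of degree $n$ is given for each $n$ in some set of positive integers. For each such $n$, choose finitely many generators $x\colon S^n\to F$ of $\pi_n(F)$, and attach a copy of $W_n$ to $B$ along each of them. Let $X$ be the resulting space. Extend $\varphi$ to $f\colon X\to Y$ by sending all copies of $W_n$ to the basepoint.

\begin{lemma}
\label{attach}
The map $f$ is a relative phantom map to $\varphi$. If it is trivial, there is a pointed self-map $e$ of $B$ over $Y$ such that $e\circ x$ extends to a map $W_n\to F$ for every chosen generator $x$.
\end{lemma}

\begin{proof}
A compact subset of $X$ lies in the union of $B$ and finitely many finite subcomplexes of the copies of the $W_n$. This union retracts onto $B$ over $Y$, which proves the first statement. A strict pointed lift of $f$ sends each copy of $W_n$ into $F$, and its restriction to $B$ is the required $e$.
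\end{proof}

So we need test complexes over which few homotopy classes extend. They are easy to find if finite type is not required.

\begin{lemma}
\label{countable}
For each $n\ge1$ there is a test complex $W$ of degree $n$ with the following property. If $\pi_n(F)$ is finitely generated and nilpotent, then every element of $\pi_n(F)$ which extends over $W$ has finite order.
\end{lemma}

\begin{proof}
The group $\mathrm{Ext}(\Q,\Z)$ is a non-zero $\Q$-vector space. Take a non-split extension $0\to\Z\to A\to\Q\to0$. A homomorphism $A\to\Z$ sending $1$ to $N$ shows that $N$ kills the class of this extension, so $N=0$. Hence every homomorphism from $A$ to a finitely generated nilpotent group sends $1$ to an element of finite order, because its image is a finitely generated abelian group.

Take a complex $K(A,1)$ with one vertex and with a subcomplex $S^1$ representing $1$. If $A'\subset A$ is finitely generated and contains $\Z$, then $A'/\Z$ is free, so $\Z$ is a retract of $A'$. Thus $K(A,1)$ is a test complex of degree $1$. Then $W=\Sigma^{n-1}K(A,1)$ is a test complex of degree $n$, and $\pi_n(W)\cong A$ with $S^n$ representing $1$.
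\end{proof}

To obtain test complexes of finite type we reglue an arithmetic square, as in the classification of spaces of the same genus \cite{Su,W}. Write $\widehat L$ for the profinite completion and $L_\Q$ for the rationalization of $L$. We use the following facts about a simply-connected space $L$ of finite type \cite{BK,DDK,Su}.
\begin{enumerate}
\item[(a)] We have $\pi_*(\widehat L)=\pi_*(L)\otimes\widehat\Z$, and $L$ is the homotopy pullback of $\widehat L\to(\widehat L)_\Q\leftarrow L_\Q$.
\item[(b)] A map which is a mod $p$ homology isomorphism for all primes $p$ induces a bijection on $[-,\widehat L]$. The map $L\to\widehat L$ is such a map.
\item[(c)] The set $[K,\widehat L]$ has a compact Hausdorff topology, natural in $K$, which is the profinite topology when $K$ is a sphere.
\end{enumerate}
Note that $\pi_n(L)\to\pi_n(\widehat L)$ is injective, and that additive maps between groups of the form $\pi_n(\widehat L)$ are automatically $\widehat\Z$-linear.

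Fix $n\ge2$. Let $K$ be the $(2n-1)$-st Postnikov section of $S^n$, taken to be a finite type source containing $S^n$. The inclusion $S^n\to K$ is a $2n$-connected rational homotopy equivalence. Put $J=S^n\vee K$, and let $v_1,v_2\in\pi_n(J)$ be the generators coming from $S^n$ and $K$.

\begin{lemma}
\label{reglue}
For each $\theta\in\widehat\Z$ there are a test complex $W_\theta$ of degree $n$, an element $w_2\in\pi_n(W_\theta)$ and a map $c\colon W_\theta\to\widehat J$ such that:
\begin{enumerate}
\item $W_\theta$ is a finite type source whose $(n-1)$-skeleton is a point;
\item $c$ is a mod $p$ homology isomorphism for all primes $p$;
\item $c_*(w_1)=v_1$ and $c_*(w_2)=v_2+\theta v_1$, where $w_1$ is the class of $S^n\subset W_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=S^n\vee S^n\subset J$, with generators $u_1,u_2\in\pi_n(U)$. By (b), there is a self-equivalence of $\widehat U$ sending $u_1$ to $u_1$ and $u_2$ to $u_2+\theta u_1$. Let $h\colon\widehat U\to\widehat J$ be this equivalence followed by the completion of the inclusion. The homotopy fiber of $h$ is $(2n-1)$-connected and has finite homotopy groups, so $h_\Q$ is an equivalence. Define $W=W_\theta$ to be the homotopy pullback of
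$$\widehat J\longrightarrow(\widehat J)_\Q\xleftarrow{\ h_\Q\ }(\widehat U)_\Q\longleftarrow U_\Q,$$
and let $c\colon W\to\widehat J$ be the projection. The fiber of $c$ is the fiber of a map between simply-connected rational spaces. So it is mod $p$ acyclic, which gives (2).

By (a) for $U$, the homotopy pullback of $h$ along $c$ is a map $j\colon U\to W$. Its fibers are those of $h$. Hence $W$ is simply-connected with finitely generated homotopy groups, and $j$ is a $2n$-connected rational homotopy equivalence. We may therefore build $W$ from $U$ by attaching finitely many cells in each dimension greater than $n$. Put $w_i=j_*(u_i)$. Then (1) and (3) hold.

It remains to find, for each $m\ge n$, a retraction of the skeleton $W^m$ onto the first sphere of $U$. Let $P$ be the $m$-th Postnikov section of $S^n$. Since $S^n\to P$ is $(m+1)$-connected, it suffices to construct a map $W\to P$ sending $w_1$ to $1\in\pi_n(P)=\Z$.

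The space $K_\Q\simeq S^n_\Q$ is a telescope of spheres, so there is a map $K^{m+1}\to S^n$ of some degree $N\ne0$ on $S^n$. Choose $\lambda\in\Z$ and $\beta\in\widehat\Z$ with $\lambda-\theta=N\beta$. The composite $K^{m+1}\to S^n\xrightarrow{\beta}\widehat P$ extends over $K$, since $\pi_i(\widehat P)=0$ for $i>m$. By (b), we get $\rho\colon\widehat J\to\widehat P$ with $\rho_*(v_1)=1$ and $\rho_*(v_2)=\lambda-\theta$. Then $\rho\circ c$ sends $(w_1,w_2)$ to $(1,\lambda)$.

Since $j$ is a rational homotopy equivalence, there is also a map $W\to P_\Q$ sending $(w_1,w_2)$ to $(1,\lambda)$. The two resulting maps $W\to(\widehat P)_\Q$ are homotopic on $U$, and hence on $W$. By (a) they come from a map $W\to P$, which sends $w_1$ to $1$.
\end{proof}

\begin{proposition}
\label{generic}
Let $F$ be a connected space with finitely generated homotopy groups, and let $n\ge2$. There is $\theta\in\widehat\Z$ such that every $x\in\pi_n(F)$ which extends over $W_\theta$ satisfies $x\otimes1\in\PP_n(F)$.
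\end{proposition}

\begin{proof}
Passing to the universal cover, we may assume that $F$ is simply-connected. Let $D$ be the image of the restriction $[K,\widehat F]\to\pi_n(\widehat F)$. It is closed by (c).

We claim that $z\otimes1\in\PP_n(F)$ for every $z\in D\cap\pi_n(F)$. By definition $z$ extends to a map $K\to\widehat F$. It also extends to a map $K\to F_\Q$, because $S^n\to K$ is a rational homotopy equivalence. The two extensions are homotopic in $(\widehat F)_\Q$ for the same reason. By (a) they come from a map $K\to F$. This map extends $z$, since $\pi_n(F)\to\pi_n(\widehat F)$ is injective. As $K$ is a Postnikov space, the claim follows.

For $x,y\in\pi_n(F)$ with $x\otimes1\notin\PP_n(F)$, consider the closed set
$$\Theta(x,y)=\{\theta\in\widehat\Z\mid y-\theta x\in D\}.$$
If it had an interior point, it would contain two distinct integers $\lambda$ and $\lambda'$. The claim would then give $(\lambda-\lambda')x\otimes1\in\PP_n(F)$, which is false. So $\Theta(x,y)$ is nowhere dense. There are only countably many pairs $(x,y)$, and by the Baire category theorem some $\theta$ lies in none of these sets.

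Let $s\colon W_\theta\to F$ be a map, and put $x=s_*(w_1)$ and $y=s_*(w_2)$. By (b), the composite $W_\theta\to F\to\widehat F$ is homotopic to $\hat s\circ c$ for some $\hat s\colon\widehat J\to\widehat F$. Then $y-\theta x=\hat s_*(v_2)$, which belongs to $D$. By the choice of $\theta$, we have $x\otimes1\in\PP_n(F)$.
\end{proof}

\begin{lemma}
\label{Zabrodsky}
If $F$ is a simply-connected finite complex, or the homotopy fiber of a map between two such complexes, then $\PP_*(F)=0$.
\end{lemma}

\begin{proof}
Let $P$ be a Postnikov space. Zabrodsky \cite{Z} proved that the pointed mapping space $\Map_*(P,\widehat L)$ is weakly contractible for every simply-connected finite complex $L$; see also \cite[Section 5]{M}. Completion preserves the fibration in the second case, since its base is simply-connected. So $\Map_*(P,\widehat F)$ is weakly contractible in both cases. As $\pi_n(F)\to\pi_n(\widehat F)$ is injective, every map $P\to F$ is zero on homotopy groups.
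\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main 1}]
Assume (1), and apply Lemma \ref{attach} to the test complexes of Lemma \ref{countable} for all $n\ge1$. We get $e$ such that each $e_*\pi_n(F)$ is a nilpotent group generated by finitely many elements of finite order. Such a group is finite, so (2) holds. Proposition \ref{retract} shows that (2) implies (3). Under (3), a relative phantom map to $\varphi$ is a relative phantom map to $\psi$. It lifts to $C$ by Lemma \ref{compact}, and hence to $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
For each $n\ge2$, let $W_n$ be the test complex given by Proposition \ref{generic}. It has finite skeleta and its $(n-1)$-skeleton is a point. So the space $X$ of Lemma \ref{attach} is obtained from $B$ by attaching finitely many cells in each dimension, and it is homotopy equivalent to a finite type source. Now (1) follows from Lemma \ref{attach} and Proposition \ref{generic}. Statement (2) follows from (1), Theorem \ref{main 1} and Lemma \ref{Zabrodsky}.
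\end{proof}

In Theorem \ref{main 2} the group $\pi_1(F)$ may be infinite. We deal with it by a torus action.

\begin{proof}[Proof of Theorem \ref{main 2}]
The necessity follows from Theorem \ref{main 3} (1) and Lemma \ref{Zabrodsky}. Conversely, let $e$ annihilate $\pi_n(F)\otimes\Q$ for $n\ge2$. The surjection
$$\pi_2(Y)\to\pi_1(F)\to\pi_1(F)/\text{torsion}\cong\Z^r$$
defines a class $u\in H^2(Y;\Z^r)$. Let $q\colon Y_1\to Y$ be the principal bundle with group $T=(S^1)^r$ which it classifies. Since $\varphi^*u=0$, we may write $\varphi=q\circ\varphi_1$, and we may assume that $\varphi_1\colon B\to Y_1$ is a fibration. Its fiber $F_1$ is connected, $\pi_1(F_1)$ is the torsion subgroup of $\pi_1(F)$, and $\pi_n(F_1)\cong\pi_n(F)$ for $n\ge2$.

The maps $\varphi_1\circ e$ and $\varphi_1$ differ by a map $B\to T$, which is null-homotopic. So $e$ can be deformed over $Y$ to a self-map over $Y_1$, and $\varphi_1$ satisfies the conditions of Theorem \ref{main 1}. Take maps $\beta\colon B\to C$ and $\gamma\colon C\to B$ over $Y_1$, where $C\to Y_1$ is a fibration as in condition (3).

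Since $B$ is homotopy equivalent to a finite complex, the fiber of $\Map(B,C)\to\Map(B,Y_1)$ over $\varphi_1$ has finitely many components. Hence there is $M\ge1$ such that, for each of the $r$ coordinate circles of $T$, the loop $z\mapsto z^M\cdot\varphi_1$ lifts to a loop in $\Map(B,C)$ based at $\beta$. Applying $\gamma$ gives $r$ loops of self-maps of $B$. Composing these self-maps, we obtain
$$\mu\colon T\times B\to B\quad\text{with}\quad\varphi_1(\mu(z,b))=z^M\cdot\varphi_1(b).$$

Let $f\colon X\to Y$ be a relative phantom map from a finite type source, with strict lifts $s_j\colon X^j\to B$ for $j\ge2$. The class $f^*u$ vanishes on $X^2$, hence on $X$, so $f$ has a strict lift $f_1\colon X\to Y_1$. On $X^j$ we have $\varphi_1\circ s_j=h_j\cdot f_1$ for some $h_j\colon X^j\to T$. The group $[X^j,T]\cong H^1(X;\Z^r)$ is finitely generated, so infinitely many $[h_j]$ are congruent modulo $M$ to the class of one map $h\colon X\to T$. For these $j$, choose $k_j\colon X^j\to T$ with $[h]=[h_j]+M[k_j]$. Then $\mu(k_j,s_j)$ lifts $h\cdot f_1$ on $X^j$, up to homotopy. Thus $h\cdot f_1$ is a relative phantom map to $\varphi_1$. By Theorem \ref{main 1} it lifts to $B$, and this lift is also a lift of $f$.
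\end{proof}

Next we construct the map $\varphi_V$ of Theorem \ref{main 4}. Writing polynomial equations in cup products is a known device (see \cite{CKMVW}), and so is the use of $(2v-1)(3v-1)$ to express non-vanishing (see \cite{DL}). We combine them with conditions on $p$-th powers, one for each prime $p$.

Let $V$ be defined by $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_r]$. Choose $d_l\ge\max\{2,\deg f_l\}$, and put $d_0=2$. In the variables $a,t,v$ and $b_i,x_i,u_i$ for $1\le i\le r$, define forms $g_l$ of degree $d_l$ by
$$g_0=\sum_{i=1}^r(x_i-b_i)u_i-(2v-t)(3v-t),\qquad g_l=a^{d_l}f_l(x_1/a,\ldots,x_r/a)\quad(l\ge1).$$
Regard the variables as the fundamental classes of $K(\Z^{3r+3},2)$, and let $B$ be the homotopy fiber of
$$(g_0,\ldots,g_s)\colon K(\Z^{3r+3},2)\to\prod_{l=0}^sK(\Z,2d_l).$$
We define
$$\varphi_V\colon B\to Y=K(\Z^{r+2},2)\times\prod_{p\text{ prime}}K((\Z/p)^r,4p)$$
by the classes $a,t,b_i$ and the mod $p$ reductions of $(ax_i)^p$.

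A map $f\colon X\to Y$ amounts to classes $a,t,b_i\in H^2(X;\Z)$ and $c_{p,i}\in H^{4p}(X;\Z/p)$. It lifts to $B$ if and only if there are $x_i,u_i,v\in H^2(X;\Z)$ satisfying
\begin{align}
g_l&=0\qquad(0\le l\le s),\label{integral}\\
(ax_i)^p&=c_{p,i}\qquad(1\le i\le r)\label{Frobenius}
\end{align}
for all primes $p$. By a \emph{$j$-solution} we mean a solution of \eqref{integral} and of \eqref{Frobenius} for $p\le j$. Restriction to the skeleton $X^m$ is bijective in cohomology below degree $m$, and \eqref{Frobenius} is vacuous on $X^m$ when $4p>m$. So for a finite type source $X$, the map $f$ is a relative phantom map if and only if there is a $j$-solution for every $j$.

\begin{lemma}
\label{finite points}
If $V$ is arithmetically finite, then every relative phantom map from a finite type source $X$ to $\varphi_V$ is trivial.
\end{lemma}

\begin{proof}
Choose a $j$-solution for each $j$, and denote its $x$-part by $x^{(j)}$. Let $\Lambda=H^2(X;\Z)$, and let $R$ be the subring of $H^*(X;\Z)$ generated by $\Lambda$. It is a finitely generated commutative graded ring. Let $\Sigma$ be the set of ring homomorphisms $\sigma\colon R\to\overline\Q$ with $\sigma(a)=1$, and let $\Lambda_0\subset\Lambda$ be the subgroup on which they all vanish. Since $\Lambda$ has finite rank, $\Lambda_0$ is already cut out by a finite subset $\Sigma_0\subset\Sigma$.

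For $\sigma\in\Sigma_0$, the finitely generated group $\sigma(\Lambda)$ lies in some $N^{-1}\OO_k$, and $\sigma(x^{(j)})\in V(k)$ by \eqref{integral}. So $\sigma(x^{(j)})$ takes only finitely many values. Hence there is an infinite set $I$ of indices such that $x_i^{(j)}-x_i^{(j')}\in\Lambda_0$ for all $i$ and all $j,j'\in I$.

For $y\in\Lambda_0$, every ring homomorphism $\sigma\colon R\to\overline\Q$ kills $ay$. Indeed, either $\sigma(a)=0$, or we can rescale $\sigma$ by the grading so that it belongs to $\Sigma$. By the Nullstellensatz, $ay$ is nilpotent in $R\otimes\Q$. So $M(ay)^m=0$ in $R$ for some $M,m\ge1$, and then $(ay)^p\in pR$ for every prime $p>\max\{M,m\}$. The group $\Lambda_0$ is finitely generated and the $p$-th power is additive modulo $p$. Thus there is $p_0$ such that $(ay)^p\in pR$ for all $y\in\Lambda_0$ and all primes $p>p_0$.

It follows that for $p>p_0$, the mod $p$ class of $(ax_i^{(j)})^p$ does not depend on $j\in I$. Taking $j\ge p$ shows that it equals $c_{p,i}$. Therefore the chosen $j$-solution satisfies all the equations whenever $j\in I$ and $j\ge p_0$.
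\end{proof}

\begin{lemma}
\label{infinite points}
If $V$ is not arithmetically finite, then there is a non-trivial relative phantom map from a finite type source to $\varphi_V$.
\end{lemma}

\begin{proof}
Take a ring of integers $\OO=\OO_k$, an integer $N\ge1$ and distinct $x^{(1)},x^{(2)},\ldots\in\OO^r$ with $x^{(j)}/N\in V(k)$. By a diagonal argument, we may assume that for each prime $p$ the class of $x^{(j)}$ modulo $p$ is constant for $j\ge p$.

Let $T=K(\Hom(\OO,\Z),2)$, so that $H^{2d}(T;\Z)=\mathrm{Sym}^d(\OO)$. Let $I_d$ be the kernel of the multiplication $\mathrm{Sym}^d(\OO)\to\OO$. Bases of $I_{d_0},\ldots,I_{d_s}$ define a map from $T$ to a finite product of Eilenberg-MacLane spaces, and we let $X$ be its homotopy fiber. Then $X$ is simply-connected of finite type, and $H^2(X;\Z)=\OO$. By construction, a form of degree $d_l$ in elements of $\OO$ which vanishes in the ring $\OO$ also vanishes in $H^*(X;\Z)$.

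Let $\omega\colon\OO\to\Z/p$ be a ring homomorphism, and write $H^*(B\Z/p;\Z)=\Z[w]/(pw)$. The map $B\Z/p\to T$ given by $y\mapsto\omega(y)w$ on $H^2$ kills every $I_d$, so it lifts to a map $\ell_\omega\colon B\Z/p\to X$. Such an $\omega$ exists for infinitely many $p$, for instance for the primes which split completely in $k$. A non-zero element of $\OO$ is killed by only finitely many of these homomorphisms.

In $H^2(X;\Z)=\OO$, put $t=1$ and $a=N$. Let $c_{p,i}$ be the mod $p$ class of $(ax_i^{(j)})^p$, which is the same for all $j\ge p$. Suppose that $x\in\OO^r$ satisfies \eqref{Frobenius} for all $p$. Applying $\ell_\omega^*$, we get $\omega(x_i)=\omega(x_i^{(p)})$ whenever $p\nmid N$. So there is at most one such $x$. Let $b$ be this element if it exists, and let $b=0$ otherwise. The classes $a,t,b_i,c_{p,i}$ define a map $f\colon X\to Y$.

A lift of $f$ would have $x=b$, and then $g_0=0$ would give $(2v-t)(3v-t)=0$ in $H^4(X;\Z)$. Applying all the $\ell_\omega^*$, we would get $(2v-1)(3v-1)=0$ in $\OO$. This is impossible, since $1/2$ and $1/3$ are not algebraic integers. So $f$ does not lift.

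Given $j$, choose $j'\ge j$ such that $x=x^{(j')}$ differs from $b$, say in the $i$-th coordinate. Then $x_i-b_i$ divides a positive integer $m$ in $\OO$. By the Chinese remainder theorem, $m$ divides $(2v-1)(3v-1)$ for some $v\in\Z$. So we can choose $u_i\in\OO$, with the other coordinates of $u$ zero, such that $g_0=0$ in $\OO$. Also $g_l=N^{d_l}f_l(x/N)=0$ in $\OO$ for $l\ge1$. These equations then hold in $H^*(X;\Z)$, and \eqref{Frobenius} holds for $p\le j$. Thus there is a $j$-solution for every $j$, and $f$ is a relative phantom map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 4}]
Combine Lemmas \ref{finite points} and \ref{infinite points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 5}]
Put $B_nG=E_nG/G$, and let $i_n\colon B_nG\to BG$ be the inclusion. Let $f\colon X/G\to BG$ classify $X$. Then $\ind(X)\le n$ if and only if $f$ lifts through $i_n$, and $\ind_{\mathrm{fin}}(X)\le n$ if and only if $f$ is a relative phantom map to $i_n$.

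Suppose $\ind_{\mathrm{fin}}(X)=n<\infty$. If $n=0$, then $\ind(X)=0$ by Lemma \ref{compact}. Let $n\ge1$. Since $E_{n+1}G$ is an $n$-connected finite complex, Lemma \ref{killing} gives an $n$-connected map $C\to B_{n+1}G$ such that $C$ has finite homotopy groups. As $\dim B_nG=n$, the inclusion $B_nG\to B_{n+1}G$ lifts to $C$. So $f$ is a relative phantom map to $C\to BG$. By Lemma \ref{compact} it lifts to $C$, and hence to $B_{n+1}G$. This proves the inequality.

Now let $G\ne1$ and $n\ge2$. The homotopy fiber of $i_n$ is $E_nG$, which is homotopy equivalent to a finite wedge of $n$-spheres. A self-map of $B_nG$ over $BG$ induces on this fiber, up to homotopy, a cellular $G$-map $g\colon E_nG\to E_nG$. The cellular chain groups are free $\Z G$-modules, so the Lefschetz number
$$1+(-1)^n\,\mathrm{tr}\big(g_*|_{H_n(E_nG;\Q)}\big)$$
is divisible by $|G|$. Hence $g_*$ is non-zero on $H_n(E_nG;\Q)\cong\pi_n(E_nG)\otimes\Q$. By Theorem \ref{main 3} (2), there is a non-trivial relative phantom map from a finite type source to $i_n$. The total space $X$ of the principal $G$-bundle which it classifies satisfies $\ind_{\mathrm{fin}}(X)\le n<\ind(X)$. The inequality just proved forces $\ind_{\mathrm{fin}}(X)=n$ and $\ind(X)=n+1$.
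\end{proof}

\section{Further problems}

When $\PP_*(F)\ne0$, finite type sources can detect less than arbitrary ones. For example, $*\to K(\Z,3)$ receives only trivial relative phantom maps from finite type sources, although it fails the conditions of Theorem \ref{main 1}. Theorem \ref{main 4} suggests that the remaining cases of Problem \ref{problem} should be studied under an arithmetic hypothesis.

\begin{problem}
Assuming the Lang-Vojta conjecture, characterize the maps between simply-connected spaces of finite type which receive only trivial relative phantom maps from finite type sources.
\end{problem}

In Theorem \ref{main 1}, the nilpotence of $\pi_1(F)$ is used only to show that (1) implies (2). It excludes the inclusion $B_1G\to BG$ for $|G|\ge3$, whose fiber has a free non-abelian fundamental group.

\begin{problem}
Does Theorem \ref{main 1} hold when $\pi_1(F)$ is an arbitrary finitely generated group?
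\end{problem}

\end{document}
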